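\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{TheoremM}{Theorem}
\renewcommand{\theTheoremM}{\Alph{TheoremM}}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hs}{\mathfrak{h}^*}
\newcommand{\bg}{\boldsymbol{\gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\run}{run}

\begin{document}

\title[Order polytopes of graded posets: a short proof]{A short proof that
order polytopes of graded posets are gamma-effective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en showed that the order polytope of a graded poset has a
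$\gamma$-nonnegative $h^*$-polynomial. D'Al\`i and Higashitani lifted this to
equivariant Ehrhart theory: for any group of automorphisms of the poset, the
$\gamma$-coefficients are characters of representations.

We give a short, self-contained proof of their theorem. One matrix
factorization writes the equivariant $h^*$-series as a sum over chains of order
ideals, and one geometric series turns this sum into the $\gamma$-expansion. The
representations that appear are explicit subquotients of the permutation module
on linear extensions. The case of the cube, which the earlier proof takes as an
input, is obtained along with all the others.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this note is to prove, directly from the definitions, the theorem of
D'Al\`i and Higashitani \cite{DH} that order polytopes of graded posets are
$\gamma$-effective. We first recall what the statement means and how it was
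obtained.

\subsection{Equivariant Ehrhart series and
\texorpdfstring{$\gamma$}{gamma}-effectiveness}

Let $P$ be a poset with $n\ge1$ elements and let $G$ be a subgroup of $\Aut(P)$.
The \emph{order polytope} $\mathscr{O}(P)$ consists of the order-reversing maps
$P\to[0,1]$; see \cite{Stanley86}. The group $G$ permutes the lattice points of
each dilation $m\mathscr{O}(P)$, and we call $\chi_m$ the resulting permutation
character. As the substitution $f\mapsto m-f$ commutes with $G$,
\[
\chi_m(g)=\#\{\,f\colon P\to\{0,\dots,m\}\text{ order-preserving}\mid f\circ g=f\,\}.
\]
We put $\chi_m=0$ for $m<0$. Stapledon's \emph{equivariant $h^*$-series}
\cite{Stapledon11} is
\[
\hs(t)=\det(\Id-t\widetilde\eta)\sum_{m\ge0}\chi_mt^m,
\]
where $\widetilde\eta$ is the permutation representation $\CC^P\oplus\CC$ of
$G$. Its coefficients are virtual characters, and its value at $g\in G$ is
\begin{equation}\label{eq:def}
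\hs(t)(g)=(1-t)\prod_{C}\bigl(1-t^{|C|}\bigr)\sum_{m\ge0}\chi_m(g)\,t^m,
\end{equation}
where $C$ runs over the cycles of $g$ on $P$.

A virtual character is \emph{effective} if it is the character of a (possibly
zero) representation. The poset $P$ is \emph{graded of rank $r$} if each of its
maximal chains has $r+1$ elements.

\begin{Theorem}[D'Al\`i--Higashitani \cite{DH}]\label{thm:DH}
Let $P$ be graded of rank $r$, let $G$ be a subgroup of $\Aut(P)$, and put
$s=n-r-1$. Then $\hs(t)$ is a palindromic polynomial of degree $s$, and it is
\emph{$\gamma$-effective}: there are effective characters $\bg_i$ with
\[
\hs(t)=\sum_{i=0}^{\lfloor s/2\rfloor}\bg_i\,t^i(1+t)^{s-2i}.
\]
\end{Theorem}

For the trivial group this is due to Br\"and\'en \cite{Branden04}, who
decomposes $P$ into its \emph{saturations}. The proof in \cite{DH}, the only one
we know of, makes this decomposition equivariant by studying quotients of
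sign-graded posets and their saturations. The problem is thereby reduced to
antichains, that is, to cubes. That case is quoted from the literature:
Shareshian and Wachs \cite[Corollary 3.2]{SW} deduce it from a symmetric
function identity of Gessel. The polynomiality of $\hs(t)$ is taken from
Stapledon's theorem on invariant triangulations \cite{Stapledon24}. None of
these ingredients is used in our proof.

\subsection{Main results}

One may assume that the rank of $P$ is odd (Subsection~\ref{sec:reduction}). For
each composition $c=(c_1,\dots,c_\ell)$ of $n$ we consider the permutation
character $\alpha_c$ of $G$ on certain chains of order ideals with steps of
sizes $c_1,\dots,c_\ell$ (Definition~\ref{def:adm}). Our first result computes
$\hs(t)$ from these characters.

\begin{TheoremM}[see Theorem~\ref{thm:chains}]\label{thm:A}
If $P$ is graded of rank $2k-1$, then
\[
t^k\,\hs(t)=\sum_{c}\alpha_c\prod_{j}\bigl(t+t^2+\dots+t^{c_j-1}\bigr).
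\]
\end{TheoremM}

Inclusion--exclusion turns the $\alpha_c$ into effective characters $\beta_c$
(Lemma~\ref{lem:beta}). These give the following explicit form of
Theorem~\ref{thm:DH}.

\begin{TheoremM}[see Theorem~\ref{thm:gamma}]\label{thm:B}
If $P$ is graded of rank $2k-1$, then $\bg_i$ is the sum of the $\beta_c$ over
all compositions $c$ of $n$ into $k+i$ parts, each of size at least $2$.
\end{TheoremM}

The new step is the factorization \eqref{eq:factor}, which proves
Theorem~\ref{thm:A}. The other ideas have precedents.
\begin{itemize}
\item Sorting the elements of $P$ by the parity of their rank, and shifting maps
by the rank function, are ideas of Br\"and\'en \cite[Section 2]{Branden04}.
Evaluating Theorem~\ref{thm:B} at the identity recovers his description of the
$\gamma$-coefficients by linear extensions \cite[Section 6]{Branden08}.
\item For cubes, Theorem~\ref{thm:A} is a classical formula; see
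\cite[Section 3]{SW}.
\item Lemma~\ref{lem:beta} is a case of a theorem of White on double posets
\cite{White21,White22}, which goes back to Solomon \cite{Solomon} and Stanley
\cite{Stanley82}. We prove it by a standard leading-term argument, in the spirit
of \cite{GS}.
\item The passage from Theorem~\ref{thm:A} to Theorem~\ref{thm:B} parallels
Liao's proof of equivariant $\gamma$-positivity for Chow rings of matroids
\cite{Liao}; see also \cite{Athanasiadis}.
\end{itemize}

\subsection{Structure of this paper}
Section~\ref{sec:adm} constructs the characters $\alpha_c$ and $\beta_c$.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:series}, and
Theorems~\ref{thm:B} and~\ref{thm:DH} in Section~\ref{sec:gamma}. The remaining
sections are not needed for these proofs. Section~\ref{sec:sat} gives a direct
argument for the other main result of \cite{DH}, a formula in terms of
saturations, and Section~\ref{sec:example} treats an example.

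\section{Admissible partitions and their characters}\label{sec:adm}

Here we fix our conventions and build the representations that will afford the
$\gamma$-coefficients.

\subsection{Reduction to odd rank}\label{sec:reduction}

Adjoin to a graded poset $P$ a greatest element, fixed by $G$. This replaces
$\chi_m$ with $\chi_0+\dots+\chi_m$ and gives each $g\in G$ one more cycle of
length one. By \eqref{eq:def}, the series $\hs(t)$ does not change, and neither
does $s=n-r-1$. So, until the end of Section~\ref{sec:gamma}, \emph{we assume
that $P$ is graded of odd rank $r=2k-1$.}

Let $\rho\colon P\to\{0,\dots,r\}$ be the rank function, which is
$G$-invariant. Call $p\in P$ \emph{even} or \emph{odd} according to the parity
of $\rho(p)$. Minimal elements are even, maximal elements are odd, and the two
elements of a covering relation $p\lessdot q$ have opposite parities.

\subsection{The characters \texorpdfstring{$\alpha_c$ and $\beta_c$}{alpha and beta}}

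For compositions $b$ and $c$ of $n$, write $b\preceq c$ if $c$ refines $b$, that
is, if $b$ arises from $c$ by merging adjacent parts.

\begin{Definition}\label{def:adm}
A subset of $P$ is \emph{admissible} if none of its odd elements lies below one
of its even elements. An \emph{admissible partition} is an ordered partition
$B=(B_1,\dots,B_\ell)$ of $P$ into nonempty admissible sets such that every
$B_1\cup\dots\cup B_j$ is an order ideal. Its \emph{type} is the composition
$(|B_1|,\dots,|B_\ell|)$. We denote by $\alpha_c$ the permutation character of
$G$ on the admissible partitions of type $c$.
\end{Definition}

\begin{Lemma}\label{lem:beta}
There are effective characters $\beta_b$, indexed by the compositions of $n$,
such that $\alpha_c=\sum_{b\preceq c}\beta_b$ for every $c$.
\end{Lemma}

\begin{proof}
Label the elements of $P$ by $1,\dots,n$, taking first the even elements and
then the odd ones, each group in an order compatible with that of $P$. A set is
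then admissible if and only if listing it by increasing labels respects the
order of $P$. Let $L$ be the set of linear extensions of $P$, written as words
in the labels, and let $\CC L$ be the permutation module of $G$ on $L$. For
$w\in L$, let $\run(w)$ be the composition formed by the lengths of the maximal
increasing runs of $w$.

For an admissible partition $B$, let $[B]\in\CC L$ be the sum of all linear
extensions that list $B_1$ first, then $B_2$, and so on. Its lexicographically
first term is the word $w_B$ that lists each block increasingly. The map
$B\mapsto w_B$ is a bijection from the admissible partitions of type $c$ to
$\{w\in L\mid\run(w)\preceq c\}$; its inverse cuts $w$ into pieces of lengths
$c_1,c_2,\dots$.

Let $M_c$ be the span of the $[B]$ with $B$ of type $c$. These vectors have
disjoint supports and satisfy $g[B]=[gB]$, so $M_c$ is a $G$-module with
character $\alpha_c$. If $b\preceq c$, then $M_b\subseteq M_c$. Indeed, subsets
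of admissible sets are admissible, so for $B$ of type $b$ the vector $[B]$ is
the sum of the $[B']$ over the admissible partitions $B'$ of type $c$ that
refine $B$.

For $w\in L$, put $v_w=[B]\in M_{\run(w)}$, where $B$ is the partition of $w$
into its maximal increasing runs. The first term of $v_w$ is $w$, so the $v_w$
form a basis of $\CC L$. By the bijection above, the $v_w$ with
$\run(w)\preceq c$ are $\dim M_c$ in number, so they form a basis of $M_c$. Now
let $\beta_b$ be the character of
\[
M_b\Big/\sum_{b'\prec b}M_{b'}.
\]
This module has as a basis the classes of the $v_w$ with $\run(w)=b$. Hence
$\beta_b(g)$ is the sum, over these $w$, of the coefficient of $v_w$ in $gv_w$.
Adding over all $b\preceq c$ gives the trace of $g$ on $M_c$.
\end{proof}

\section{The equivariant Ehrhart series as a sum over chains}\label{sec:series}

We now count $g$-invariant lattice points with transfer matrices. A change of
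variables first puts even and odd elements on different levels.

\begin{Lemma}\label{lem:double}
For every integer $j$, the rule $f\mapsto F=2f+\rho$ is a $G$-equivariant
bijection from the order-preserving maps $f\colon P\to\ZZ$ with
$0\le f\le j-k$ to the order-preserving maps $F\colon P\to\ZZ$ with
$0\le F\le 2j-1$ and $F\equiv\rho\pmod 2$.
\end{Lemma}

\begin{proof}
If $p\lessdot q$, then $F(q)-F(p)=2(f(q)-f(p))+1$. Thus $F$ is order-preserving
exactly when $f$ is. It then suffices to compare the lower bounds on minimal
elements, where $F=2f$, and the upper bounds on maximal elements, where
$F=2f+2k-1$.
\end{proof}

For $a\ge1$ put $d_a=t+t^2+\dots+t^{a-1}$, so that $d_1=0$.

\begin{Theorem}\label{thm:chains}
We have $t^k\,\hs(t)=\sum_c\alpha_c\,d_{c_1}\cdots d_{c_\ell}$, where
$c=(c_1,\dots,c_\ell)$ runs over the compositions of $n$.
\end{Theorem}

\begin{proof}
Fix $g\in G$. All matrices below have entries in $\ZZ[[t]]$, with rows and
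columns indexed by the $g$-stable order ideals of $P$. If $I\subseteq J$ and all
elements of $J\setminus I$ are even, set
\[
E(I,J)=\prod_{C\subseteq J\setminus I}\bigl(1-t^{|C|}\bigr),\qquad
E_t(I,J)=t^{|J\setminus I|},\qquad E_1(I,J)=1,
\]
where $C$ runs over cycles of $g$. All other entries of $E$, $E_t$, $E_1$ are
zero. Define $O$, $O_t$, $O_1$ in the same way, with ``odd'' in place of
``even''. These six matrices are unitriangular, hence invertible.

\smallskip
\emph{Step 1: counting.} Encode a $g$-invariant map $F$ as in
Lemma~\ref{lem:double} by the ideals $I_a=\{p\mid F(p)<a\}$. This gives a
bijection with the sequences
$\emptyset=I_0\subseteq I_1\subseteq\dots\subseteq I_{2j}=P$ of $g$-stable
ideals whose successive differences consist alternately of even and of odd
elements. Each cycle of $g$ lies in exactly one difference, so
\[
(EO)^j(\emptyset,P)=\chi_{j-k}(g)\prod_C\bigl(1-t^{|C|}\bigr)\qquad(j\ge0).
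\]
Multiplying by $(1-t)t^j$, summing over $j$ and using \eqref{eq:def}, we get
\begin{equation}\label{eq:resolvent}
t^k\,\hs(t)(g)=(1-t)\,(\Id-tEO)^{-1}(\emptyset,P).
\end{equation}

\smallskip
\emph{Step 2: factoring.} Suppose that $I\subseteq J$ and that all elements of
$J\setminus I$ have the same parity. Then $J\setminus I$ contains no covering
relation and, being a difference of ideals, it is an antichain. So adding any
union of cycles in $J\setminus I$ to $I$ yields a $g$-stable ideal. Expanding
$\prod_{C\subseteq J\setminus I}\bigl(t^{|C|}+(1-t^{|C|})\bigr)=1$ therefore
shows that
\[
E_tE=E_1\qquad\text{and}\qquad OO_t=O_1.
\]

Next, for any $I\subseteq J$, adding the even elements of $J\setminus I$ to $I$
yields an ideal exactly when $J\setminus I$ is admissible. Hence, for
$z\in\{1,t\}$, the entry $(E_zO_z)(I,J)$ is $z^{|J\setminus I|}$ if
$I\subseteq J$ and $J\setminus I$ is admissible, and is zero otherwise. Since
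$t^a-t=-(1-t)d_a$ for $a\ge1$, it follows that
\begin{equation}\label{eq:factor}
E_t\,(\Id-tEO)\,O_t=E_tO_t-tE_1O_1=(1-t)(\Id-N).
\end{equation}
Here $N(I,J)=d_{|J\setminus I|}$ if $I\subsetneq J$ and $J\setminus I$ is
admissible, and $N(I,J)=0$ otherwise.

\smallskip
\emph{Step 3: inverting.} By \eqref{eq:factor},
\[
(1-t)\,(\Id-tEO)^{-1}=O_t\,(\Id-N)^{-1}E_t.
\]
A nonempty ideal contains a minimal element, which is even, so row $\emptyset$
of $O_t$ is that of the identity matrix. The complement of a proper ideal
contains a maximal element, which is odd, so column $P$ of $E_t$ is that of the
identity matrix. Thus \eqref{eq:resolvent} becomes
\[
t^k\,\hs(t)(g)=(\Id-N)^{-1}(\emptyset,P)=\sum_{\ell\ge0}N^\ell(\emptyset,P).
\]
The right-hand side is the sum of $d_{|B_1|}\cdots d_{|B_\ell|}$ over the
admissible partitions $(B_1,\dots,B_\ell)$ fixed by $g$, as claimed.
\end{proof}

\section{The equivariant \texorpdfstring{$\gamma$}{gamma}-coefficients}\label{sec:gamma}

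It remains to rewrite Theorem~\ref{thm:chains} in terms of the characters
$\beta_b$.

\begin{Theorem}\label{thm:gamma}
Let $\bg_i$ be the sum of the effective characters $\beta_b$ over all
compositions $b$ of $n$ into $k+i$ parts, each of size at least $2$. Then
\[
\hs(t)=\sum_{i=0}^{\lfloor s/2\rfloor}\bg_i\,t^i(1+t)^{s-2i},
\]
and $\bg_0=1$. In particular, Theorem~\ref{thm:DH} holds.
\end{Theorem}

\begin{proof}
Let $e_a$ be the sum of $d_{c_1}\cdots d_{c_\ell}$ over all compositions $c$ of
$a$. Refining a composition means choosing a composition of each of its parts,
so Theorem~\ref{thm:chains} and Lemma~\ref{lem:beta} give
\[
t^k\,\hs(t)=\sum_b\beta_b\sum_{c\succeq b}\prod_jd_{c_j}
=\sum_b\beta_b\prod_je_{b_j}.
\]
From $\sum_{a\ge1}d_az^a=\dfrac{tz^2}{(1-z)(1-tz)}$ we obtain
\[
1+\sum_{a\ge1}e_az^a=\Bigl(1-\frac{tz^2}{(1-z)(1-tz)}\Bigr)^{-1}
=1+\frac{tz^2}{1-(1+t)z}.
\]
So $e_1=0$ and $e_a=t(1+t)^{a-2}$ for $a\ge2$. A composition $b$ with $k+i$
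parts therefore contributes $\beta_b\,t^{k+i}(1+t)^{n-2k-2i}$ if all its parts
are at least $2$, and nothing otherwise. Since $n-2k=s$, this says that
\[
\hs(t)=\sum_{i\le s/2}\bg_i\,t^i(1+t)^{s-2i}.
\]
The left-hand side is a power series with constant term $1$. Comparing the terms
of lowest degree shows that $\bg_i=0$ for $i<0$ and that $\bg_0=1$. In
particular, $\hs(t)$ is a palindromic polynomial of degree $s$.
\end{proof}

\begin{Remark}
By the proof of Lemma~\ref{lem:beta}, the degree of $\bg_i$ is the number of
linear extensions with exactly $k+i$ maximal increasing runs, none of length
one.
\end{Remark}

\section{Sign-graded posets and saturations}\label{sec:sat}

The substitution $F=2f+\rho$ also gives a quick proof of the first main result
of \cite{DH}, which we include for completeness.

Let $P$ be any finite poset and let $\varepsilon$ assign a sign $\pm1$ to each
covering relation. The poset is \emph{$\varepsilon$-consistent} if there is a
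function $\rho\colon P\to\ZZ$ that vanishes on minimal elements and satisfies
$\rho(q)-\rho(p)=\varepsilon(p\lessdot q)$ for all $p\lessdot q$. The group
$\Aut(P,\varepsilon)$ consists of the automorphisms that preserve $\varepsilon$,
or equivalently $\rho$. A \emph{saturation} of $(P,\varepsilon)$ is a
$\delta$-consistent poset $(Q,\delta)$ on the same set and with the same
function $\rho$, such that $Q$ extends the order of $P$ and any $p,q$ with
$|\rho(p)-\rho(q)|=1$ are comparable in $Q$. Note that $Q$ determines $\delta$.

Let $X_m(P)$ be the set of order-preserving maps $f\colon P\to\{0,\dots,m\}$
that increase strictly along the covering relations of sign $-1$. Up to
$f\mapsto m-f$, these are the lattice points in the $m$-th dilation of the
half-open order polytope $\mathscr{O}(P,\varepsilon)$ of \cite{DH}. For a
subgroup $G$ of $\Aut(P,\varepsilon)$, the series ${\hs}^G_{P,\varepsilon}(t)$
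is defined by \eqref{eq:def}, with $\chi_m$ the permutation character on
$X_m(P)$.

\begin{Theorem}[\cite{DH}]
Let $P$ be $\varepsilon$-consistent and let $G$ be a subgroup of
$\Aut(P,\varepsilon)$. Choose one saturation $(Q_i,\delta_i)$ from each
$G$-orbit, and let $G_i$ be its stabilizer. Then
\[
{\hs}^G_{P,\varepsilon}(t)=\sum_i\Ind_{G_i}^G\Res^{\Aut(Q_i,\delta_i)}_{G_i}
{\hs}^{\Aut(Q_i,\delta_i)}_{Q_i,\delta_i}(t).
\]
\end{Theorem}

\begin{proof}
We first show that $X_m(P)$ is the disjoint union of the sets $X_m(Q)$ over all
saturations; compare \cite[Theorem 3.2]{Branden04}. A map
$f\colon P\to\{0,\dots,m\}$ lies in $X_m(P)$ if and only if $F=2f+\rho$ is
order-preserving on $P$, and likewise for $Q$. Hence $X_m(Q)\subseteq X_m(P)$.

Given $f\in X_m(P)$, let $Q$ be the partial order generated by the relations
$p<q$ for all pairs with $|\rho(p)-\rho(q)|=1$ and $F(p)<F(q)$. The covering
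relations of both $P$ and $Q$ are among these pairs. So $Q$ extends $P$, its
minimal elements have $\rho=0$, and it is consistent with the same function
$\rho$. If $|\rho(p)-\rho(q)|=1$, then $F(p)\neq F(q)$ by parity, so $p$ and $q$
are comparable in $Q$. Thus $Q$ is a saturation and $f\in X_m(Q)$. Any
saturation on which $F$ is order-preserving contains the generating relations
and has its covering relations among them, so it equals $Q$.

Since $gX_m(Q)=X_m(gQ)$, the character $\chi_m$ is the sum over $i$ of the
characters induced from the action of $G_i$ on $X_m(Q_i)$. Now multiply
$\sum_m\chi_mt^m$ by $\det(\Id-t\widetilde\eta)$ and use the identity
$\varphi\cdot\Ind\psi=\Ind(\Res\varphi\cdot\psi)$.
\end{proof}

\section{An example}\label{sec:example}

We test Theorem~\ref{thm:gamma} on the poset studied in \cite[Section 5]{DH}.
Let $P$ consist of the vertices and edges of a square, ordered by incidence, and
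let $G$ be the dihedral group of order $8$. Here $n=8$, $k=1$ and $s=6$, and
every subset of $P$ is admissible. So $\alpha_c$ counts the fixed chains of
order ideals with steps of sizes $c_1,c_2,\dots$. Let $\sigma$ be a quarter turn
and let $\tau$ be a reflection in a diagonal. A direct count gives the following
values.
\[
\begin{array}{l|rrrrr}
 & \mathrm{id} & \sigma & \sigma^2 & \tau & \tau\sigma\\ \hline
\alpha_{(2,6)}=\alpha_{(6,2)} & 6&0&2&2&2\\
\alpha_{(3,5)}=\alpha_{(5,3)} & 8&0&0&2&2\\
\alpha_{(4,4)} & 9&1&1&1&1\\
\alpha_{(2,2,4)}=\alpha_{(4,2,2)} & 30&0&2&2&2\\
\alpha_{(2,4,2)} & 36&0&4&4&4\\
\alpha_{(2,2,2,2)} & 108&0&4&4&4
\end{array}
\]
Since $\beta_{(a,8-a)}=\alpha_{(a,8-a)}-1$, the character
$\bg_1=\sum_{a=2}^6\beta_{(a,8-a)}$ takes the values $32,-4,0,4,4$. By
inclusion--exclusion,
\[
\bg_3=\beta_{(2,2,2,2)}=\alpha_{(2,2,2,2)}-2\alpha_{(2,2,4)}-\alpha_{(2,4,2)}
+2\alpha_{(2,6)}+\alpha_{(4,4)}-1.
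\]
This takes the values $32,0,0,0,0$, so it is four times the regular character.
Both results agree with those found in \cite{DH} by listing the saturations of
$P$.

\end{document}
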